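\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hO}{\widehat{\cO}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
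\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Calogero--Moser indices of coloured Jones functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest has conjectured that the recurrence ideal of the coloured Jones function of any knot $K$ has Calogero--Moser index $n(K)\ge 2$. We study knots whose Kauffman bracket skein module is finitely generated over the meridian, and show that they include all Montesinos knots with at most three tangles. For such a knot we prove that $n(K)\ge 2\lfloor (r-3)^2/4\rfloor$, where $r\ge3$ is the order of the minimal recurrence; in particular, the index is unbounded. We prove the conjecture for these knots, except possibly when $r\le 4$ and, at the same time, the $0$-surgery has infinitely many irreducible $\SL_2(\C)$-characters. The main tool is a parity theorem, valid for every knot, which expresses the fact that the meridional filling is $S^3$. The conjecture in full generality remains open.
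\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Let $K\subset S^3$ be a knot with exterior $E$, and let $J=J_K:\Z\to\Z[q^{\pm1}]$ be its unreduced coloured Jones function. It satisfies $J(1)=1$ and $J(-n)=-J(n)$, and for the unknot it equals $[n]=(q^{2n}-q^{-2n})/(q^2-q^{-2})$. The quantum torus $\cT$, with generators $L^{\pm1},M^{\pm1}$ and relation $LM=q^2ML$, acts on functions by
\[
 (Lf)(n)=f(n+1),\qquad (Mf)(n)=q^{2n}f(n).
\]
The left ideal $\Ann_\cT(J_K)$ is nonzero \cite{GL}. For generic $q$, the ideal classes of $\cT$ are parametrized by quantum Calogero--Moser spaces $\mathcal C^q_n$, $n\ge0$ (see \cite{BRT}). We write $n(K)$ for the number $n$ attached to $\Ann_\cT(J_K)$. It vanishes exactly when this ideal is principal. The following conjecture is the stated motivation of the work of Berest and Goldberg \cite{BG}.

\begin{conjecture}[Berest]
\label{Conj}
Every knot satisfies $n(K)\ge2$.
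\end{conjecture}

The recurrence ideal is known explicitly for very few knots. One would therefore like an answer to the following question that does not involve computing it:
\begin{center}
\emph{What in the topology of $K$ makes $n(K)$ positive, and how large is $n(K)$?}
\end{center}
We find two causes. One is that filling $E$ along the meridian gives $S^3$. The other is that the trivial character of the knot group is isolated among the characters with meridian of trace $2$.

\subsection*{The parity theorem}
Let $\Sk(E)$ be the Kauffman bracket skein module of $E$. Each skein $s$ gives an odd function $\Theta(s)$ on $\Z$, obtained by evaluating $s$ together with the coloured knot $K$; thus $\Theta(\varnothing)=J_K$. Let $\cS$ be the $\cT$-module generated by all these functions. The involution $(\sigma f)(n)=f(-n)$ acts on $\cS$, and hence on the fibre $\cS/(M-1)\cS$.

\begin{theorem}
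\label{T1.1}
For every knot, the $\sigma$-invariant part of $\cS/(M-1)\cS$ is one-dimensional.
\end{theorem}

A principal ideal would give a fibre whose even and odd parts have nearly equal dimensions. To use this against Theorem~\ref{T1.1}, we must pass from $\cS$ to its submodule $\cT J_K$, and this requires a finiteness condition. Let $R$ be the localization of $\C[q]$ at $q=-1$, and let $\mu$ be the meridian.

\begin{definition}
A knot is \emph{meridionally finite} if $\Sk(E;R)$ is a finitely generated $R[\mu]$-module.
\end{definition}

By analogy with the conjecture of \cite{DKS} for closed manifolds, one may expect every knot without closed essential surfaces to be meridionally finite. In Section~\ref{S5} we give a criterion in terms of group actions on trees, and deduce the following.

\begin{theorem}
\label{T1.2}
Every Montesinos knot with at most three rational tangles is meridionally finite.
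\end{theorem}

\subsection*{Main theorem}
Let $P_K=\sum_{j=0}^r a_jL^j$ be a recurrence for $J_K$ of minimal order $r$, with coefficients $a_j\in\C[q,M]$ having no common factor. Put $\overline P_K:=P_K|_{q=-1}$.

\begin{theorem}
\label{T1.3}
Let $K$ be meridionally finite.
\begin{enumerate}
\item[$(a)$] If $r\ge3$, then $\ n(K)\ge 2\,\big\lfloor (r-3)^2/4\big\rfloor$.
\item[$(b)$] We have $n(K)\ge2$ as soon as any one of the following conditions holds:
\begin{enumerate}
\item[(i)] $r\ge5$;
\item[(ii)] $(L-1)^2$ does not divide $\overline P_K$;
\item[(iii)] the $0$-surgery on $K$ has finitely many irreducible $\SL_2(\C)$-characters.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (iii) is classical and requires no knowledge of $J_K$. Part $(a)$ shows that the conjectured bound is far from sharp: for twist knots, $n(K)$ grows at least quadratically with the determinant (Example~\ref{Ex6.2}).

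We stress that this falls short of Conjecture~\ref{Conj}. Two cases are left open: knots that are not meridionally finite, and meridionally finite knots for which (i)--(iii) all fail.

\subsection*{Relation to earlier work}
For differential operators on curves, \cite{BG} expresses the index through local data, and in the case of apparent singularities through zeros of a Wronskian. Proposition~\ref{P2.1} is a $q$-difference version of one inequality in that formula. The idea that one distinguished solution can force an apparent singularity appears in Andr\'e's work on $E$-functions \cite{An}. Berest and Samuelson \cite{BS} studied the involution $\sigma$ on skein modules of knots, and conjectured a divisibility property at a different value of $M$.

Finite generation over the meridian was proved by L\^e for two-bridge knots \cite{Le1}, and L\^e and Tran treated a localized version for $(-2,3,2k+1)$-pretzel knots \cite{LT}. The passage through roots of unity in Section~\ref{S5} follows the approach of \cite{DKS} and \cite{De}. We do not assume the AJ conjecture, which fails in general \cite{LLS}.

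\subsection*{Organization of the paper}
Section~\ref{S2} recalls the results we use and bounds the index from below by a Casoratian. Section~\ref{S3} proves Theorems~\ref{T1.1} and~\ref{T1.3}$(a)$. Section~\ref{S4} studies the skein module near the trivial character and proves Theorem~\ref{T1.3}$(b)$. Section~\ref{S5} proves Theorem~\ref{T1.2}, and Section~\ref{S6} gives examples.

\subsection*{Notation and conventions}
We put $h=q+1$, $\Bbbk=\C(q)$, $\cO=\Bbbk[M^{\pm1}]$ and $\cO_R=R[M^{\pm1}]$. Unless there is a subscript $R$, the algebra $\cT$ and its modules are taken over $\Bbbk$. The index $n(K)$ refers to any transcendental complex value of $q$. Our lower bounds for it are dimensions of spaces defined over $\Q(q)$, so we may compute them over $\Bbbk$.

We also write $\sigma$ for the automorphism $(M,L)\mapsto(M^{-1},L^{-1})$ of $\cT$, and $V^+$ for the $\sigma$-invariant part of a space $V$. In formal expansions,
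\[
 q=-e^{\hbar/2},\qquad M=e^u,\qquad \hO=\C[[u,\hbar]],\qquad B=\hO[\hbar^{-1}].
\]
On $B$, the shift $L$ acts by $u\mapsto u+\hbar$ and $\sigma$ acts by $u\mapsto -u$. Finally, $\lambda$ is the longitude, and $\cX$ is the $\SL_2(\C)$-character scheme of $\pi_1E$.

\section{Preliminaries}
\label{S2}

\subsection{Skein modules}
We use the Kauffman bracket with variable $q$. Let $K_m$ denote $m$ zero-framed parallel copies of $K$ carrying the Jones--Wenzl projector. For $s\in\Sk(E)$ and $n\ge1$, put
\[
 \Theta(s)(n):=(-1)^{n-1}\langle K_{n-1}\cup s\rangle ,
\]
and extend $\Theta(s)$ to an odd function on $\Z$. We need four known facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{F1} The skein algebra of $\partial E$ is the invariant subalgebra $\cT^\sigma$, with $\mu=-(M+M^{-1})$ and $\lambda=-(L+L^{-1})$. The map $\Theta$ is $\cT^\sigma$-linear. Both statements hold over $R$ (see \cite{FG,Le1,LT}).
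\item\label{F2} Each coefficient of the $\hbar$-expansion of $\Theta(s)(n)$ is an odd polynomial in $n$ (see \cite{MM}). Indeed, after taking the trace on the components of $s$, the universal invariant of $K\cup s$ is central in $U_\hbar(\mathfrak{sl}_2)$.
\item\label{F3} We have $J_K(n)=F|_{u=n\hbar}$, where $F=\hbar^{-1}\sum_{k\ge0}F_k(M)\hbar^k$. The $F_k$ are rational functions, regular at $M=1$, with $F_k(-M)=-F_k(M)$. Moreover $F_0=(M-M^{-1})/2\Delta_K(M^2)$, where $\Delta_K$ is the Alexander polynomial (see \cite{BNG,Ro}).
\item\label{F4} We have $\Sk(E;R)/h=\C[\cX]$, a knot being sent to minus its trace (see \cite{Bu,PS}). Since $b_1(E)=1$, the tangent space of $\cX$ at the trivial character is one-dimensional \cite{MW}. Hence this is a smooth point of $\cX$, near which $\cX$ coincides with the line of abelian characters. The function $z:=\mu+2$ is a local parameter there.
\end{enumerate}

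Put $\cS_R:=\cT_R\,\Theta(\Sk(E;R))$ and $N:=\cT J_K\subseteq\cS$. By \ref{F2}, the module $\cS_R$ embeds in the domain $\C[n][[\hbar]]$. So it is torsion-free over $\cO_R$, and an identity in $\cS$ that holds for $n\ge1$ holds for all $n$. Since $\cT_R=\cO_R\cT_R^\sigma+\cO_RL\cT_R^\sigma$, we have
\begin{equation}
\label{E21}
 \cS_R=\cO_R\,\Theta(\Sk(E;R))+L\,\cO_R\,\Theta(\Sk(E;R)).
\end{equation}
If $K$ is meridionally finite, it follows that $\cS_R$ is finitely generated over $\cO_R$.

\begin{lemma}
\label{L2.1}
A finitely generated module over $\cO$ or $B$ that carries a bijective semilinear action of $L$ is free. In particular, passing to the fibre at $M=1$ is exact on such modules.
\end{lemma}

\begin{proof}
Both rings are principal ideal domains. The annihilator of the torsion submodule is a nonzero shift-invariant ideal. Such an ideal is generated by a polynomial in $M$, or by a Weierstrass polynomial in $u$, whose finite set of roots is shift-invariant. That set must be empty.
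\end{proof}

\begin{lemma}
\label{L2.2}
For every knot, $\Ann_\cT(J_K)$ is stable under $(M,L)\mapsto(-M,L)$.
\end{lemma}

\begin{proof}
An element of $B$ that vanishes under all substitutions $u=n\hbar$ is zero. By \ref{F3}, therefore, $PJ_K=0$ if and only if $PF=0$ in $\C(M)((\hbar))$. The substitution $M\mapsto-M$ commutes with $L$ and sends $F$ to $-F$.
\end{proof}

\subsection{The Calogero--Moser index}
A left ideal of $\cT$ is a right ideal of the opposite algebra $A$, which has generators $x=M$, $y=L$ and relation $xy=\xi yx$, where $\xi=q^2$. We recall \cite[Theorem~1]{BRT}. A right ideal has index $n$ if it is isomorphic to
\[
 I_x=\det(\sX-x)\,A+\kappa^{-1}\det(\sY-y)\,A,\qquad
 \kappa^{-1}=1-j(\sX-\xi x)^{-1}(\sY-y)^{-1}i .
\]
Here $\sX,\sY$ are automorphisms of an $n$-dimensional space $V$, $i\in V$, $j\in V^*$, and $\xi\sX\sY-\sY\sX+ij=0$. The leading coefficients in $y$ of the elements of $I_x$ form the ring $\C[x^{\pm1}]$ (see \cite[Section~3]{BRT}).

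\begin{proposition}
\label{P2.1}
Suppose that $N$ is finitely generated over $\cO$, and put $N_k:=\sum_{s=0}^k\cO L^sJ_K$. Then the number
\[
 \nu(K):=\dim N/N_{r-1}
\]
is even, and $n(K)\ge\nu(K)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L2.2}, the finite-dimensional $\cO$-module $N/N_{r-1}$ has a semilinear automorphism over $M\mapsto-M$. This map has no fixed points on $M\neq0$, so $\nu(K)$ is even.

For a fractional right ideal $I\subset\C(x)[y^{\pm1}]$, let $\fI_k$ be the set of coefficients $a_k$ of the elements $\sum_{s=0}^ka_s(x)y^s$ of $I$. These sets form an increasing chain, with union $\fI_\infty$. Put
\[
 \nu(I):=\sum_{k:\,\fI_k\ne0}\dim\fI_\infty/\fI_k .
\]
Multiplying $I$ on the left by a nonzero element of $\C(x)[y^{\pm1}]$ shifts the index $k$, rescales $x$, and multiplies all the $\fI_k$ by one function. So it does not change $\nu(I)$.

Take $I=\Ann(J_K)$. Then $\fI_k=0$ for $k<r$, and $\dim\cO/\fI_k=\dim N_k/N_{k-1}$ for $k\ge r$. As $N$ is Noetherian over $\cO$, we have $N_k=N$ for large $k$. Hence $\nu(I)=\nu(K)$. Also $I=\gamma I_x$ for some $\gamma$, which lies in $\C(x)[y^{\pm1}]$ because $\det(\sX-x)\in I_x$. It remains to show that $\nu(I_x)\le n$.

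Consider the solutions $(a,v,w)\in A\oplus (V\otimes A)^2$ of
\begin{equation}
\label{E22}
 ia+(\sY-y)v+(\sX-x)w=0 ,
\end{equation}
and put $\phi:=a+j(\sX-\xi x)^{-1}v$ and $\phi':=a-j(\xi\sY-y)^{-1}w$. Over the quotient skew-field of $A$, every solution is the sum of a solution with $w=0$ and a solution of the form
\[
 \big(jt,\ -(\sX-\xi x)t,\ (\xi\sY-y)t\big).
\]
On the second kind, $\phi=\phi'=0$. On the first kind, $\phi=\kappa^{-1}\phi'$. So $\phi=\kappa^{-1}\phi'$ always.

By the Ore condition, there are nonzero polynomials $f(x)$ and $g(y)$ with $\phi f\in\det(\sX-x)A$ and $\phi g\in\kappa^{-1}\det(\sY-y)A$. The module $A/(fA+gA)$ is finite-dimensional, and hence zero. Thus $\phi\in I_x$.

Now let $V_k:=\sum_{s\le k}\C[\sX^{\pm1}]\sY^si$. Suppose that $c_k\in\C[x^{\pm1}]$ annihilates the cyclic module $V_k/V_{k-1}$, so that $\sum_{s=0}^kc_s(\sX)\sY^si=0$ for some $c_0,\dots,c_{k-1}$. Put $a=\sum_sy^sc_s(x)$. Dividing $ia$ first by $\sY-y$ and then by $\sX-x$, we get a solution of \eqref{E22} in which $v$ involves only $y^0,\dots,y^{k-1}$. The corresponding $\phi\in I_x$ has top term $y^kc_k(x)$. Therefore $\dim\fI_\infty/\fI_k\le\dim V_k/V_{k-1}$, and summing over $k$ gives $\nu(I_x)\le n$.
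\end{proof}

\section{The parity theorem}
\label{S3}

\subsection{Passing a strand through the knot}
Let $\ell\subset E$ be a framed link with a strand running parallel to $K$ inside a small box. Let $\chi\ell$ be the link obtained by making this strand encircle $K$ once inside the box, with the handedness fixed by \eqref{E32} below. Let $\ell^\#$ be the band sum, inside the box, of $\ell$ with the longitude. It runs parallel to $K$ in a second box, which we use to define $\chi\ell^\#$.

\begin{lemma}
\label{L3.1}
In $\cS$ we have
\begin{equation}
\label{E31}
 L\,\Theta(\chi\ell)-ML\,\Theta(\ell)\;=\;q^{-2}M^{-1}\Theta(\ell^\#)-\Theta(\chi\ell^\#).
\end{equation}
\end{lemma}

\begin{proof}
We work in the Temperley--Lieb algebra (see \cite{Li}). Let $f_m$ be the Jones--Wenzl projector and put $g_m=f_m\otimes1$. Let $e_m$ be the cup-cap on the last two of $m+1$ strands, and let $\chi_m$ be the braid in which the last strand encircles the others. The twist eigenvalues and Wenzl's recursion give
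\begin{equation}
\label{E32}
 \chi_mg_m=q^{2m}f_{m+1}+q^{-2m-4}(g_m-f_{m+1}),\qquad
 f_{m+1}=g_m+\tfrac{[m]}{[m+1]}\,g_me_mg_m .
\end{equation}
Put $c=q^{-2}(q^{2m}-q^{-2m})$. For $m\ge1$, it follows that
\[
 (\chi_m-q^{2m})\,g_m=c\,g_me_mg_m,\qquad (\chi_{m-1}-q^{-2m-2})\,g_{m-1}=c\,f_m .
\]
Insert the first identity in the first box of $K_m\cup\ell$. On its right-hand side, slide one projector around $K$ until it merges with the other. The result consists of $m-1$ copies of $K$ and the link $\ell^\#$, with $c f_m$ inserted in the second box. Applying the second identity there, we get
\[
 \langle K_m\cup\chi\ell\rangle-q^{2m}\langle K_m\cup\ell\rangle
 =\langle K_{m-1}\cup\chi\ell^\#\rangle-q^{-2m-2}\langle K_{m-1}\cup\ell^\#\rangle .
\]
After multiplication by $(-1)^m$, this is \eqref{E31} evaluated at $m$. By \ref{F2}, the identity holds at all integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
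Let $W=\cS/(M-1)\cS$. By \eqref{E21}, it is spanned by the classes of the functions $\Theta(s)$, which are odd, and of the functions $L\Theta(s)$. So $W^+$ is the image of the linear map $\psi$ that sends $s$ to the even component of the class of $L\Theta(s)$.

Modulo $M-1$, the left-hand side of \eqref{E31} is $L\Theta(\chi\ell-\ell)$, and the right-hand side is odd. Hence $\psi(\chi\ell)=\psi(\ell)$. Two links in $E$ that are isotopic in $S^3$ differ by isotopies in $E$ and moves $\ell\leftrightarrow\chi\ell$. Therefore $\psi$ factors through $\Sk(S^3)=\Bbbk$, and $\dim W^+\le1$.

Evaluation at $0$ is a $\sigma$-invariant functional on $W$ that takes the value $1$ on $LJ_K$. So $W^+\ne0$.
\end{proof}

\subsection{The quadratic bound}
\begin{proof}[Proof of Theorem~\ref{T1.3}$(a)$]
The modules $N\subseteq\cS$ are finitely generated over $\cO$. By Lemma~\ref{L2.1}, $N$ is free of rank $r$, and its fibre $W_N=N/(M-1)N$ embeds in that of $\cS$. Hence $\dim W_N^+\le1$.

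Let $v_j\in W_N$ be the class of $L^jJ_K$. Then $\sigma v_j=-v_{-j}$, so the vectors $v_j-v_{-j}$ all lie in $W_N^+$.

Fix $s$ with $0\le s\le r-1$. The operator $L^{-s}$ identifies the fibre of $N/N_{r-1}$ at $M=q^{-2s}$ with the quotient of the $r$-dimensional space $W_N$ by the span of the $r$ vectors $v_{-s},\dots,v_{r-1-s}$. These include $v_{-k},\dots,v_k$, where $k=\min(s,r-1-s)$. The $k$ differences $v_j-v_{-j}$, $1\le j\le k$, satisfy at least $k-1$ independent relations. So this fibre has dimension at least $k-1$.

By Lemma~\ref{L2.2}, the same holds at $M=-q^{-2s}$. Proposition~\ref{P2.1} now gives
\[
 n(K)\ge\nu(K)\ge 2\sum_{s=1}^{r-2}\big(\min(s,r-1-s)-1\big)=2\,\big\lfloor (r-3)^2/4\big\rfloor .\qedhere
\]
\end{proof}

\begin{corollary}
\label{C3.1}
If $K$ is meridionally finite, then $J_K$ is the only odd function $f$ with $f(1)=1$ that is annihilated by $\Ann_\cT(J_K)$.
\end{corollary}

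\begin{proof}
The map $PJ_K\mapsto(Pf)(0)$ is a $\sigma$-invariant functional on $W_N$, and it determines $f$. The space of such functionals is one-dimensional.
\end{proof}

\section{The trivial character}
\label{S4}

Throughout this section $K$ is meridionally finite. We show that $J_K$ satisfies an inhomogeneous recurrence with formal coefficients near $M=1$, and use it to prove Theorem~\ref{T1.3}$(b)$.

\subsection{A direct summand of the completed skein module}
Put $S=\Sk(E;R)$ and $\fn=(h,z)\subset R[\mu]$. The $\fn$-adic completion of $S$ is $\widehat S=\C[[\hbar,z]]\otimes_{R[\mu]}S$. The skein algebra of $\partial E$ is commutative modulo $h$, so it preserves each $\fn^kS$ and acts on $\widehat S$. By \ref{F4}, the algebra $S/\fn S=\C[\cX]/(z)$ has a direct factor $\C$ at the trivial character. Let $\varepsilon$ be the corresponding idempotent.

\begin{lemma}
\label{L4.1}
There is a lift $\epsilon\in\widehat S$ of $\varepsilon$ such that $\C[[\hbar,z]]\,\epsilon$ is stable under the skein algebra of $\partial E$, and $(\lambda+2)\epsilon\in\hbar\,\C[[\hbar,z]]\,\epsilon$.
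\end{lemma}

\begin{proof}
Let $\Sigma$ be a Heegaard surface of $E$ and put $D=\Sk(\Sigma;R)$. By the handle sliding description of skein modules \cite{Pr}, we have $S=D/(I_1+I_2)$. Here the right ideal $I_1$ comes from the $2$-handles on the side of $\partial E$, and the left ideal $I_2$ comes from those on the other side. Curves on $\partial E$ act by left multiplication by curves on a one-holed torus in $\Sigma$.

Since $[D,D]\subseteq hD$, the sum $\fb:=I_1+I_2+zD+hD$ is a two-sided ideal, and $D/\fb=S/\fn S$. For $k\ge2$ we have
\[
 I_2\,\fb^{k-1}\subseteq \fb^{k-1}I_2+[D,\fb^{k-1}]\subseteq I_2+h\,\fb^{k-2},
\]
so that $\fb^k\subseteq I_1+I_2+\fn\,\fb^{k-2}$. By induction, the image of $\fb^{2k}$ in $S$ lies in $\fn^kS$. Thus $S/\fn^kS$ is a quotient of $D_k:=D/\fb^{2k}$.

Lift $\varepsilon$ to an idempotent $\varepsilon_k\in D_k$. As $D_k$ is commutative modulo the nilpotent element $h$, the space $\varepsilon_kD_k(1-\varepsilon_k)$ equals $h$ times itself, and so it vanishes. The same holds with the two factors exchanged. Hence $\varepsilon_k$ is central, and therefore it is the unique lift.

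Multiplication by $\varepsilon_k$ preserves one-sided ideals and commutes with left multiplication. It thus induces compatible projectors on the spaces $S/\fn^kS$, commuting with the boundary action. Let $U\subseteq\widehat S$ be the image of their limit, and let $\epsilon$ be the projection of the empty link. Then $U/\fn U=\C\varepsilon$, so $U=\C[[\hbar,z]]\epsilon$ by Nakayama's lemma. Finally, $U/\hbar U$ is the completed local ring of $\cX$ at the trivial character, in which $\lambda=-2$ by \ref{F4}.
\end{proof}

\subsection{An invariant vector}
Put $\widehat\cS=B\otimes_\cO\cS$ and $\widehat N=B\otimes_\cO N$. These are free $B$-modules of finite rank with semilinear actions of $L$ and $\sigma$. The fibre of $\widehat\cS$ at $u=0$ is obtained from $\cS/(M-1)\cS$ by extension of scalars, so its even part is one-dimensional. Let $\ev:\widehat\cS\to\C((\hbar))$ be evaluation at $n=0$.

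\begin{proposition}
\label{P4.1}
There is a nonzero $e\in\widehat N$ with $Le=e$.
\end{proposition}

\begin{proof}
The map $\Theta$ extends by continuity to $\widehat S\to\hO\otimes_{\cO_R}\cS_R\subset\widehat\cS$, compatibly with \ref{F1}. Let $g$ be the image of $\epsilon$; then $\sigma g=-g$. At $q=-1$, the functional $s\mapsto\Theta(s)(1)$ is evaluation at the trivial character. Hence $\ev(Lg)\equiv1$ modulo $\hbar$, and in particular $g\neq0$.

By Lemma~\ref{L4.1},
\begin{equation}
\label{E41}
 (L+L^{-1})g\in(2+\hbar\hO)\,g,\qquad (ML+M^{-1}L^{-1})g\in\hO g .
\end{equation}
It follows that $(M-M^{-1})Lg\in\hO g$. So the saturation $\cE$ of $Bg$ in $\widehat\cS$ has rank one and is stable under $L^{\pm1}$ and $\sigma$.

Suppose that $\cE\cap\widehat N=0$. By Lemma~\ref{L2.1}, the fibre of $\cE\oplus\widehat N$ at $u=0$ embeds in that of $\widehat\cS$. The elements $(L-L^{-1})g$ and $(L-L^{-1})J_K$ are even, and $\ev$ vanishes on neither. Their classes are then independent, which contradicts Theorem~\ref{T1.1}. Thus $\cE\cap\widehat N\neq0$. Since $\widehat\cS/\widehat N$ is torsion-free, we get $\cE\subseteq\widehat N$.

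Write $\cE=Be_0$ and $Le_0=\alpha e_0$, where $\alpha$ is a unit of $B$. For any nonzero $\phi$ in the fraction field of $B$, the ratio $L(\phi)/\phi$ is congruent to $1$ modulo $\hbar$. Comparing $e_0$ with $g$ and using the first formula of \eqref{E41}, we see that $\alpha$ has $\hbar$-adic valuation zero and that $\alpha+\alpha^{-1}\equiv2$. Hence $\alpha\in1+\hbar\hO$.

The operator $(L-1)/\hbar$ is surjective on $\hO$, so we can solve $(L-1)\eta=-\log\alpha$ with $\eta\in\hO$. Take $e=\exp(\eta)\,e_0$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{T1.3}$(b)$]
Case (i) follows from part $(a)$.

Assume (ii). By Proposition~\ref{P2.1}, it suffices to show that $\nu(K)\neq0$. Suppose instead that $J_K,\dots,L^{r-1}J_K$ form an $\cO$-basis of $N$. Then $a_r$ is a unit of $\cO$. The vector $e$ of Proposition~\ref{P4.1} can be written as $e=QJ_K$, where $Q=\sum_{j=0}^{r-1}Q_jL^j$ and $Q_j\in B$. The operator $(L-1)Q$ is nonzero, has order at most $r$ and kills $J_K$ in $\widehat N$. Hence
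\[
 (L-1)Q=b\,P_K\qquad\text{for some } 0\neq b\in B .
\]
Taking adjoints and applying them to $1$, we obtain $\sum_jL^{-j}(a_jb)=0$. Let $b_0\in\C[[u]]$ be the first nonzero coefficient of $b$ in its $\hbar$-expansion.

Substitute $L=e^{\hbar\partial}$, where $\partial=d/du$, and write $P_K=\hbar^k(P_0+O(\hbar))$ with $P_0$ a nonzero differential operator. Its coefficients are regular at $u=0$. By \ref{F3} and the equation for $b$,
\[
 P_0F_0=0,\qquad P_0^*b_0=0 .
\]
Let $m$ be the multiplicity of $L-1$ in $\overline P_K$. The term $\hbar^m\partial^m$ occurs in $P_K$ with a nonzero coefficient, and $\partial^i$ always comes with at least $i$ powers of $\hbar$. So the order of $P_0$ is at most $k\le m\le1$.

This order is not zero, because $F_0\ne0$. Thus $P_0=p_1\partial+p_0$ with $p_1\ne0$, and the two equations give $\partial(p_1b_0F_0)=0$. But $p_1b_0F_0$ is a nonzero power series that vanishes at $u=0$. This is a contradiction.

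It remains to show that (iii) implies (ii). Let $C$ be the localization of $\cO_R$ at the prime $(h)$. It is a discrete valuation ring, and the shift acts trivially on its residue field $\C(M)$. For a $C$-lattice with a bijective semilinear action of $L$, consider the characteristic polynomial of $L$ on its reduction modulo $h$. By the usual Jordan--H\"older argument, it is the same for commensurable lattices, and it is multiplicative in exact sequences.

Since $\overline P_K\ne0$, the module $C[L^{\pm1}]/C[L^{\pm1}]P_K$ has no $h$-torsion, and so it equals $C\otimes\cT_RJ_K$. Its characteristic polynomial is $\overline P_K$, up to a unit. Therefore $\overline P_K$ divides the characteristic polynomial of $C\otimes\cS_R$. By \ref{F1} and \ref{F4}, the module $\cS_R/h$ is a quotient of
\[
 \C[M^{\pm1},L^{\pm1}]\otimes_{\C[M^{\pm1},L^{\pm1}]^\sigma}\C[\cX].
\]
So $m$ is at most the length of this module at the generic point of the line $L=1$.

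At that point the quotient map by $\sigma$ is \'etale. The abelian component of $\cX$ is generically reduced by \ref{F4}, and it maps isomorphically onto the image of the line. It thus contributes $1$ to the length. Any other contributing component contains infinitely many irreducible characters with $\tr\lambda=2$ and $\tr\mu\ne\pm2$. The corresponding representations kill $\lambda$, so they factor through the $0$-surgery. This is excluded by (iii), and hence $m\le1$.
\end{proof}

\section{Meridionally finite knots}
\label{S5}

\subsection{A criterion}
Let $\Gamma\subset S^3$ be a connected trivalent graph containing $K$, whose exterior $H$ is a handlebody. Cutting $\partial H$ along one meridian of each edge gives a surface $\Pi$, with one pair of pants for each vertex. A subgroup of a group acting on a tree is called \emph{elliptic} if it fixes a point.

\begin{theorem}
\label{T5.1}
Suppose that $\pi_1H$ has a fixed point in every action on a tree in which the groups of all components of $\Pi$ are elliptic. Then $K$ is meridionally finite.
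\end{theorem}

\begin{proof}
The map $\Sk(H)\to\Sk(E)$ is surjective. In $E$, a multicurve on $\Pi$ becomes a union of trivial circles and meridians of $K$. So it suffices to show that $\Sk(H;R)$ is finitely generated over the skein algebra of $\Pi$.

\emph{Step 1: roots of unity.} Let $p$ be an odd prime, let $\zeta$ be a primitive $2p$-th root of unity, and put $O=\Z_{(p)}[\zeta]$. Threading by the Chebyshev polynomial $T_p$ makes $\Sk_\zeta(H;O)$ a module over the commutative ring $Z=\Sk_{-1}(H;O)$ (see \cite{BW,Le2}). This module is finitely generated (see \cite[Theorem~3.2 and Corollary~3.8]{De}). The ring $Z$ is the finitely generated $O$-algebra of functions generated by traces on the character variety of the free group $\pi_1H$. Let $Z_0\subseteq Z$ be the subalgebra generated by the traces of loops in $\Pi$.

If $Z$ were not integral over $Z_0$, some discrete valuation of its fraction field would be non-negative on $Z_0$ and negative on the trace of a loop. Over a finite extension of that field, the tautological character comes from an $\SL_2$-representation. This gives an action of $\pi_1H$ on a tree without a fixed point, in which the groups of the components of $\Pi$ are elliptic (see \cite{CS,Se}). That contradicts the hypothesis.

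So $Z$ is finite over $Z_0$. The ring $Z_0$ acts through skeins on $\Pi$. Hence $\Sk_\zeta(H;O)$ is finitely generated over the skein algebra of $\Pi$.

\emph{Step 2: leading coefficients.} Puncture $\partial H$ once on each of the chosen meridians, so that they become ideal arcs, and complete these arcs to an ideal triangulation. Let $D$ be the skein algebra of the punctured surface over $\Lambda=\Z[q^{\pm1}]$.

The algebra $D$ has a basis of multicurves $\beta_m$, indexed by their vectors $m$ of intersection numbers with the edges. These vectors form a finitely generated monoid $\mathcal M$. The product $\beta_m\beta_{m'}$ is a power of $q$ times $\beta_{m+m'}$, plus terms with coordinatewise smaller indices (see \cite{AF,FKL}).

Let $d(m)$ be the total intersection number with the meridians, and let $D_{\le d}$ be the span of the $\beta_m$ with $d(m)\le d$. Then $D_{\le0}$ is the skein algebra of $\Pi$, and each $D_{\le d}$ is a finitely generated module over it. Well-order $\mathcal M$ first by $d$ and then lexicographically.

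Write $\Sk(H;\Lambda)=D/I$, where $I$ is a left ideal. Let $\fa_m\subseteq\Lambda$ be the ideal of leading coefficients of the elements of $I$ with leading index $m$. Then $\Sk(H;\Lambda)$ has a well-ordered filtration with successive quotients $\Lambda/\fa_m$. The sum $\bigoplus_m\fa_m$ is an ideal in the Noetherian monoid algebra $\Lambda[\mathcal M]$. Consequently only finitely many different ideals $\fa_m$ occur.

\emph{Step 3: return to $q=-1$.} The modules $\Lambda/\fa_m$ have finitely many associated primes in all. Choose $p$ so that none of these primes contains $p$ or equals $(\Phi_{2p})$, where $\Phi_{2p}$ is the cyclotomic polynomial. Then $\Phi_{2p}$ is a non-zero-divisor on every $\Z_{(p)}\otimes\Lambda/\fa_m$. So the filtration specializes to a filtration of $\Sk_\zeta(H;O)$ with quotients $O/\fa_mO$.

By Step 1, there is a $d_0$ such that $\fa_mO=O$ whenever $d(m)>d_0$. Since $\zeta+1$ is not a unit of $O$, these ideals $\fa_m$ are not contained in $(q+1)$. Thus $\fa_mR=R$ for $d(m)>d_0$, and $\Sk(H;R)$ is spanned by the image of $D_{\le d_0}$.
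\end{proof}

\subsection{Montesinos knots}
We write $|g|$ for the translation length of an element $g$ acting on a tree. If $g$ and $g'$ are elliptic, then $|gg'|$ is twice the distance between their fixed trees, and the axis of $gg'$ contains the bridge between these trees \cite{Se}.

\begin{lemma}
\label{L5.1}
Let a curve $\gamma$ cut a four-holed sphere into two pairs of pants. Let the fundamental group of the sphere act on a tree, with both pants groups elliptic, and let $w$ be the distance between their fixed trees. Then $|c|=w\cdot i(c,\gamma)$ for every simple closed curve $c$, where $i$ is the geometric intersection number.
\end{lemma}

\begin{proof}
We may assume that $w>0$. The bridge between the two fixed trees is fixed by $\gamma$. Each pants group is generated by $\gamma$ and one more boundary loop $g$. So $g$ moves the adjacent end edge of the bridge, and so does every element of $\langle\gamma\rangle g^{\pm1}\langle\gamma\rangle$.

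In minimal position, $c$ meets each pair of pants in essential simple arcs, and these are represented by such elements. The corresponding chain of translates of the bridge therefore never backtracks. It is an axis of $c$, with $i(c,\gamma)$ translates in each period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $K$ be the closure of the sum of three rational tangles of slopes $r_i=\beta_i/\alpha_i\in\Q$, $i\in\Z/3$, where $\alpha_i\ge1$. Allowing $\alpha_i=1$ covers the case of fewer tangles. The determinant $|\alpha_1\alpha_2\alpha_3\sum r_i|$ of $K$ is odd, so $\sum r_i\ne0$.

Join the two arcs of each tangle by the standard edge, so that the tangle ball is a regular neighbourhood of the resulting tree. This gives a trivalent graph $\Gamma$. Its exterior $H$ is that of a planar triangle with doubled edges, which is a handlebody.

The group $\pi_1H$ is generated by the meridians $a_i,b_i$ of the two strands joining tangle $i$ to tangle $i+1$. The product $c=a_ib_i$ does not depend on $i$. Put $G_i=\langle a_i,b_i\rangle$. The $i$-th Conway sphere has group $\langle G_{i-1},G_i\rangle$, and its curve of slope $r_i$ cuts it into two components of $\Pi$. On this sphere, $c$ has slope $\infty$. The loop
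\[
 c_{i,k}=a_{i-1}\,c^k\,a_i^{-1}\,c^{-k}
\]
is simple and has slope $2\eta k$, where the sign $\eta=\pm1$ does not depend on $i$.

Consider an action of $\pi_1H$ on a tree as in Theorem~\ref{T5.1}. Lemma~\ref{L5.1} gives numbers $w_i\geq0$ with
\begin{equation}
\label{E51}
 |c|=2\alpha_iw_i,\qquad |c_{i,k}|=2w_i\,|\beta_i-2\eta k\alpha_i|=|c|\cdot|r_i-2\eta k| .
\end{equation}
If $|c|=0$, then all $w_i$ vanish. The fixed trees of $G_1,G_2,G_3$ then meet pairwise, so they have a common point, which is fixed by $\pi_1H$.

Suppose that $|c|>0$, and identify the axis of $c$ with the real line so that $c$ translates in the positive direction. The elements $a_i$ and $b_i$ are elliptic with product $c$. So the fixed tree of $a_i$ meets the axis, at the end $p_i$ of the bridge to the fixed tree of $b_i$. The two edges of the axis at $p_i$ are the first edge of this bridge and its image under $a_i$. Neither is fixed by $a_i$, so $p_i$ is the only point of the axis that $a_i$ fixes.

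It follows that $|c_{i,k}|=2\,\big|p_{i-1}-p_i-k|c|\big|$ for all $k\in\Z$. Comparing with \eqref{E51}, we get $p_{i-1}-p_i=\eta\,r_i|c|/2$. Summing over $i$ gives $\sum r_i=0$, which is a contradiction. Thus Theorem~\ref{T5.1} applies.
\end{proof}

The last step is the counterpart, for actions on trees, of the gluing condition on edgepaths in \cite{HO}.

\section{Examples}
\label{S6}

\begin{example}
Let $K$ be a hyperbolic Montesinos knot with three tangles whose irreducible characters all lie on the canonical curve. The trace of $\lambda$ is non-constant on that curve, so condition (iii) holds and $n(K)\ge2$. This applies, for instance, to the hyperbolic $(-2,3,6k\pm1)$-pretzel knots (see \cite{LT}).
\end{example}

\begin{example}
\label{Ex6.2}
Let $K$ be a two-bridge knot. Every irreducible representation with $\tr\mu=2$ has $\tr\lambda=-2$ (see \cite{Ri}). Since $\cX$ is finite over the $\mu$-line, any curve in $\cX$ has a point with $\tr\mu=2$. By \ref{F4}, this point is an irreducible character unless the curve is the abelian line. So (iii) holds, and $n(K)\ge2$.

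For a twist knot of determinant $p\ge5$ we have $r=(p+1)/2$ by \cite{Le1}. Therefore
\[
 n(K)\ge2\,\big\lfloor (p-5)^2/16\big\rfloor .
\]
In particular, the recurrence ideals of knots meet infinitely many Calogero--Moser strata.
\end{example}

\begin{remark}
For an arbitrary knot, Theorem~\ref{T1.1} still holds. However, $\cS/N$ may then have $\cO$-torsion, in which case the fibre of $N$ need not embed in that of $\cS$. This is where the proof of Theorem~\ref{T1.3}$(a)$ stops. Condition (ii) is not automatic either: it fails for an untwisted Whitehead double of the trefoil \cite{LLS}. A proof of Conjecture~\ref{Conj} along the present lines would have to overcome both difficulties.
\end{remark}

\end{document}
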